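\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}

\title[Multiplicity and uniqueness for the Born--Infeld problem]
{Multiplicity, uniqueness and mass thresholds for the normalized Born--Infeld problem}
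\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider solutions of
\[
-{\rm div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+\mu u=f(u)\quad\hbox{in }\RN,
\qquad\int_{\RN}u^2\,dx=2m^2,
\]
with $f$ Sobolev-critical or supercritical at zero. Mederski and Zeng found thresholds $c_*\le\rho_0$ for $m^2$, above which there exist normalized action ground states and least energy normalized solutions, respectively. We prove that there are two solutions for every $m^2>c_*$ if $N=3,4$, and that least energy normalized solutions persist below $\rho_0$ if $3\le N\le6$. We show that the restriction $N\le6$ in their attainment theorem is optimal: in each dimension $N\ge7$ there is $f$ with $c_*=\rho_0$ and with no solution at this mass. For $f(s)=|s|^{p-2}s$ we prove that the positive solution is unique at every frequency $\mu>0$. It follows that there is no solution of constant sign below $c_*$ and that, for $p=2^*$ and for all large $p$, least energy normalized solutions exist in the whole range $c_*\le m^2<\rho_0$.
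\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper deals with the problem
\begin{equation}\label{eq:P}
\begin{cases}
-{\rm div}\left(\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+\mu u=f(u)&\hbox{in }\RN,\\[5mm]
\displaystyle\int_{\RN}u^2\,dx=2m^2,
\end{cases}
\end{equation}
in which $N\ge3$ and $m>0$ are given, and one looks for both $u$ and the frequency $\mu>0$. With $2^*=2N/(N-2)$, the standing hypotheses are those of \cite{MZ2}:
\begin{enumerate}[label=\textnormal{(F\arabic*)},leftmargin=2.8em]
\item $f\in\cC^1(\R)$, $f(0)=f'(0)=0$;
\item $f(s)/|s|$ is strictly increasing on $\R\setminus\{0\}$;
\item $f(s)/s\to+\infty$ as $|s|\to\infty$;
\item for some $p\in[2^*,\infty)$, the quotient $f(s)/(|s|^{p-2}s)$ stays between two positive constants for small $s\ne0$.
\end{enumerate}

The operator comes from the electrostatics of Born and Infeld \cite{BI} and from the geometry of spacelike graphs \cite{BaS}. For a fixed frequency, regularity and the existence of ground states are due to Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} and to Bieganowski, Ikoma and Mederski \cite{BIM}. Solutions of prescribed mass were found by Baldelli, Mederski and Pomponio \cite{BMP} for $L^2$-subcritical powers, and by Mederski and Zeng for $2<p<2^*$ in \cite{MZ1} and for $p\ge2^*$ in \cite{MZ2}. We strengthen the existence theorems of \cite{MZ2}, determine the dimensions in which its attainment theorem holds, and address the three questions posed there.

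\subsection{Variational setting}
Fix an integer $j_0>N/2$, and let $X=\{u\in H^1(\RN):\nabla u\in L^{2j_0}(\RN)\}$ and $\D=\{u\in X:\norm[\infty]{\nabla u}\le1\}$. Integrals without a domain are over $\RN$. Let $\psi(\xi)=1-\sqrt{1-|\xi|^2}$, $F(s)=\int_0^sf$ and $G(s)=F(s)+f(s)s/N$. For $u\in\D$ and $\mu\ge0$ put
\begin{gather*}
\Psi(u)=\int\psi(\nabla u),\qquad Q(u)=\tfrac12\norm[2]{u}^2,\qquad \cE(u)=\Psi(u)-\int F(u),\\
I_\mu=\cE+\mu Q,\qquad M_\mu(u)=\Psi(u)-\int G(u)+\frac{N+2}{N}\mu Q(u).
\end{gather*}
We call $Q(u)$ the mass of $u$, and we write $\cS_m=\{u\in\D:Q(u)=m^2\}$ and $\cM_\mu=\{u\in\D\setminus\{0\}:M_\mu(u)=0\}$. Following Szulkin \cite{S}, $u\in\D$ is a \emph{critical point} of $I_\mu$ if
\begin{equation}\label{eq:VI}
\Psi(v)-\Psi(u)\ge\int\big(f(u)-\mu u\big)(v-u)\qquad\text{for all }v\in\D.
\end{equation}
A \emph{solution} of \eqref{eq:P} is a critical point $u\in\cS_m$ of some $I_\mu$ with $\mu>0$. A \emph{least energy normalized solution} minimizes $\cE$ among all solutions of \eqref{eq:P}, with no restriction on sign or symmetry.

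For $\mu>0$ let $a(\mu)=\inf_{\cM_\mu}I_\mu$, and let $\cC(\mu)$ be the set of minimizers, the \emph{action ground states}. Those lying in $\cS_m$ are called \emph{normalized}. Denote by $c_-(\mu)$ and $c_+(\mu)$ the least and the largest mass in $\cC(\mu)$, and set
\begin{gather*}
a_0=\lim_{\mu\to0^+}a(\mu),\qquad b_m(\mu)=a(\mu)-\mu m^2,\\
c_*=\inf_{\mu>0}c_-(\mu),\qquad \rho_0=\inf_{\mu>0}\frac{a(\mu)-a_0}{\mu},\qquad \ell_0=\liminf_{\mu\to0^+}c_-(\mu).
\end{gather*}
Let $\widetilde r_e$ be the least mass of a function $v\in\D\setminus\{0\}$ with $\cE(v)\le0$. Some statements involve the condition
\begin{equation}\label{eq:cc}
sf(s)\le2^*F(s)\qquad\text{for all }s\in\R.
\end{equation}

By \cite[Theorems 1.2--1.5]{MZ2}, $0<c_*\le\rho_0<\widetilde r_e$. Normalized action ground states exist for $m^2>c_*$ and not for $m^2<c_*$, and least energy normalized solutions exist for $m^2>\rho_0$. If $3\le N\le6$ or \eqref{eq:cc} holds, then $c_*<\rho_0$, both infima are attained, and both existence statements include the endpoint. The case $N\ge7$ was not settled, and the following questions were raised in \cite[Subsection 1.4]{MZ2}.
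\begin{enumerate}[label=\textnormal{(Q\arabic*)},leftmargin=2.8em]
\item Are there solutions with $m^2<c_*$?
\item Is there a least energy normalized solution for $c_*<m^2<\rho_0$?
\item For $c_*<m^2<\ell_0$, does a local maximum of $b_m$ give a second solution?
\end{enumerate}

\subsection{Main results}
We begin with general nonlinearities.

\begin{theorem}\label{thm:general}
Assume \textnormal{(F1)--(F4)}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $N\in\{3,4\}$, or let \eqref{eq:cc} hold. For every $m^2>c_*$, problem \eqref{eq:P} has two radial solutions of the same constant sign: a normalized action ground state $u_1$, and a solution $u_2$ with $\cE(u_2)>\max\{\cE(u_1),a_0\}$.
\item In any dimension the same holds for $c_*<m^2<\ell_0$, unless the equation with $\mu=0$ has a radial classical solution $w\in\D$ of constant sign with $Q(w)\le m^2$ and $\cE(w)>a_0$.
\item Let $\rho_0<\ell_0$, which is the case if $3\le N\le6$ or if \eqref{eq:cc} holds. Then there is $\rho_1<\rho_0$ such that a least energy normalized solution exists for every $m^2>\rho_1$.
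\end{enumerate}
\end{theorem}

It is natural to expect that the attainment of $c_*$ and $\rho_0$ and the inequality $c_*<\rho_0$ extend to all dimensions. This fails in every dimension not covered by \cite{MZ2}.

\begin{theorem}[Optimality of the dimension]\label{thm:dim}
Let $N\ge7$ and $p\ge2^*$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is an odd $f$ satisfying \textnormal{(F1)--(F4)} such that $c_*=\rho_0=\ell_0$ and the infima defining $c_*$ and $\rho_0$ are not attained.
\item There are $f$ satisfying \textnormal{(F1)--(F4)} and $0<c_1<c_2$ such that \eqref{eq:P} has no solution for $m^2\le c_1$ and exactly one, up to translations, for $c_1<m^2\le c_2$. One can arrange either of the following:
\[
\textnormal{(a)}\ \ c_1=c_*=\rho_0,\qquad\qquad\textnormal{(b)}\ \ c_1<c_*<c_2<\ell_0.
\]
\end{enumerate}
\end{theorem}

In case (a), both endpoint existence results of \cite{MZ2} fail, and so does the conclusion of Theorem \ref{thm:general}(iii). In case (b), the answer to (Q1) is yes, the answer to (Q3) is no, and the exception in Theorem \ref{thm:general}(ii) does occur.

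For pure powers the picture is different, because of the next theorem. Its range of exponents contains all $p\ge2+4/N$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $N\ge3$, $f(s)=|s|^{p-2}s$ with $p\ge2N/(N-1)$, and $\mu>0$. Then $I_\mu$ has exactly one positive critical point up to translations. It is radial, and the linearized equation has no nontrivial bounded radial solution.
\end{theorem}

Put
\[
\kappa_p=\Big(1+\frac pN\Big)^{-\frac{N+2}p}+\Big(\frac p2\Big)^{-\frac{N+2}p}.
\]
Since $\kappa_p\to2$ as $p\to\infty$, we have $\kappa_p\ge1$ for all large $p$; for $N=3$ it suffices that $p\ge13$.

\begin{theorem}[Pure powers]\label{thm:power}
Let $N\ge3$ and $f(s)=|s|^{p-2}s$ with $p\ge2^*$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every solution of constant sign is an action ground state, so there is none for $m^2<c_*$. Every local maximum point $\mu$ of $b_m$ satisfies $\cC(\mu)\subset\cS_m$. For $c_*<m^2<\ell_0$ there are normalized action ground states at two different frequencies.
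\item Every sign-changing solution satisfies $m^2>\kappa_p\widetilde r_e$. Hence, if $\kappa_p\ge1$, there is no solution at all for $m^2<c_*$.
\item If $p=2^*$ or $\kappa_p\ge1$, then a least energy normalized solution exists for $c_*\le m^2<\rho_0$.
\end{enumerate}
\end{theorem}

Thus for the critical power, in every dimension, least energy normalized solutions exist for all $m^2\ge c_*$. If $3\le N\le6$ and $\kappa_p\ge1$, then \eqref{eq:P} is solvable if and only if $m^2\ge c_*$, and the least energy is then attained.

\subsection{Comments and related results}
\emph{Multiplicity.} A local minimizer together with a mountain pass solution is the pattern known for the cubic--quintic Schr\"odinger equation; see Jeanjean and Lu \cite{JL} and, for the approach through $b_m$, \cite{CGT}. Since $\Psi$ is not smooth, we deform paths by one step of the convex--concave iteration used in optimization, see e.g.\ \cite{YR}, and not by a gradient flow.

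\emph{The dimension.} For the double-power Schr\"odinger equation with a supercritical nonlinearity, Lewin and Rota Nodari \cite{LRN} showed that the derivative of the mass diverges as $\mu\to0^+$ if $N\le6$ and has a finite limit if $N\ge7$. Theorem \ref{thm:dim} rests on a model for which this derivative is positive at all frequencies, for every $N\ge7$.

\emph{Uniqueness.} The shooting scheme in Section \ref{sec:unique} is that of Kwong \cite{K}, see also \cite{CL}, and Step 2 of Lemma \ref{lem:key} is a linearized form of the separation argument of Peletier and Serrin \cite{PeS}. The criterion of Pucci and Serrin \cite{PS} for quasilinear operators does not cover $p>2^*$, and we claim no novelty for the exponents $p\le2^*$ to which it applies. The closest result is that of Luo \cite{Luo}, who proved uniqueness and nondegeneracy of the least energy solution for $\mu=0$ and $p>2^*$. He too combines a Wronskian identity with two weighted integrals of the linearized flux, and he then uses continuation in $p$. For $\mu>0$ these integrals no longer vanish, and Steps 3 and 4 of Lemma \ref{lem:key} are needed to control them. Our result concerns all positive solutions, with no assumption on the action or the Morse index.

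\subsection{Open problems}
The following points are not settled here.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2em]
\item For general $f$, and for the powers $p>2^*$ with $\kappa_p<1$, we answer (Q2) only near $\rho_0$, under the hypothesis of Theorem \ref{thm:general}(iii).
\item For powers with $\kappa_p<1$ we do not exclude sign-changing solutions with $m^2<c_*$.
\item We do not determine for which supercritical powers $c_*$ is attained when $N\ge7$.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the known results that we need. Theorems \ref{thm:general}--\ref{thm:power} are proved in Sections \ref{sec:general}--\ref{sec:power}, in this order. Appendix \ref{app} shows that \eqref{eq:VI} is stable under local limits.

\section{Preliminaries}\label{sec:prelim}

We write $n=N-1$, $u_\theta=\theta u(\cdot/\theta)$, $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$, and we identify radial functions with their profiles. Note that $\Psi(u_\theta)=\theta^N\Psi(u)$ and $Q(u_\theta)=\theta^{N+2}Q(u)$. Let $\cR$ consist of the radial $u\in\D$ which do not change sign and for which $|u|$ is nonincreasing. By (F1)--(F4), $F$ is convex and $|f(s)|\le C|s|^{2^*-1}$ on bounded sets.

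The next proposition gathers \cite[Lemma 2.3]{BIM} and, from \cite{MZ2}, Lemmas 2.2, 3.1, 3.2, 3.4, 4.2, 5.6, 5.7, Propositions 2.3, 5.3, 5.5, and the proofs of Theorems 1.2 and 1.3.

\begin{proposition}\label{prop:known}
Assume \textnormal{(F1)--(F4)}.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $\mu>0$, a nontrivial critical point $u$ of $I_\mu$ is a classical solution, $\norm[\infty]{\nabla u}<1$ and $u\in\cM_\mu$.
\item On $\D$ we have $\norm[\infty]{u}^{N+2}\le C\norm[2]{u}^2$, $\norm[\infty]{u}^N\le C\norm[2]{\nabla u}^2$ and $\Psi(u)\le\norm[2]{\nabla u}^2\le2\Psi(u)$.
\item For $\mu\ge0$ and $u\in\D\setminus\{0\}$, the function $\theta\mapsto I_\mu(u_\theta)$ increases strictly from $0$ up to a point $\theta_\mu(u)$ and then decreases strictly, and $M_\mu(u_\theta)$ has the sign of $\theta_\mu(u)-\theta$. Moreover, $a_0=\inf_{\cM_0}\cE>0$, and on $\cM_\mu$
\[
\tfrac2{N+2}\Psi(u)\le I_\mu(u)=\tfrac1N\Big(\int f(u)u-\mu\norm[2]{u}^2\Big).
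\]
\item For $\mu>0$ the set $\cC(\mu)$ is nonempty and consists of critical points which are translates of elements of $\cR$. The function $c_-$ is lower and $c_+$ upper semicontinuous, $c_-(\mu)\to\infty$ as $\mu\to\infty$, and $a(\mu)=a_0+\int_0^\mu c_-$. If $c_-(\mu)<m^2$, then there is $\mu_1>\mu$ with $b_m(\mu_1)<b_m(\mu)$ and $\cC(\mu_1)\subset\cS_m$.
\item Schwarz symmetrization maps the nonnegative elements of $\D$ into $\cR$ and does not increase $\Psi$. If $Q$ and $\Psi$ are bounded on a sequence $(u_k)\subset\cR$, then $|u_k|\le C\min\{1,|x|^{-N/2}\}$ and a subsequence converges uniformly to some $u\in\cR$. Along it $Q$ and $\Psi$ are lower semicontinuous.
\item A local minimum point $u$ of $\cE$ on $\cS_m$, in the topology of $X$, satisfies \eqref{eq:VI} with $\mu=-NM_0(u)/((N+2)m^2)$.
\item If $N\le4$ or \eqref{eq:cc} holds, then $\ell_0=\infty$. If $\ell_0<\infty$, then some $w\in\cM_0$ has $\cE(w)=a_0$ and $Q(w)=\ell_0$. If $N\le6$, then $\rho_0<\ell_0$. If $\rho_0<\ell_0$, then the infimum defining $\rho_0$ is attained, and at $m^2=\rho_0$ there is a least energy normalized solution, of energy $a_0$.
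\end{enumerate}
\end{proposition}

In (e), dominated convergence also shows that $f(u_k)\to f(u)$ in $L^2$ and that $\int F(u_k)$ and $\int f(u_k)u_k$ converge to the corresponding integrals for $u$. Part (a) and the existence of action ground states need only (F1)--(F3).

Let $u$ be a critical point of $I_\mu$ with $\mu>0$, and let $z\ne0$ be one of $u$, $u^+$, $u^-$. Testing \eqref{eq:VI} with $u+tz$ for small $|t|$ gives
\begin{equation}\label{eq:nehari}
\norm[2]{\nabla z}^2\le2\Psi(z)<\int\frac{|\nabla z|^2}{\sqrt{1-|\nabla z|^2}}=\int f(z)z-\mu\norm[2]{z}^2 .
\end{equation}
If $u\ne0$ does not change sign, then it has no zeros, by the strong maximum principle, and a translate of $u$ lies in $\cR$. The latter is the classical moving plane theorem, see \cite{Li,SZ}: it applies because $u$ is a $\cC^2$ solution vanishing at infinity, the equation is uniformly elliptic for $|\xi|\le\norm[\infty]{\nabla u}$, and $f(s)-\mu s$ is of class $\cC^1$ with negative derivative at zero.

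\begin{lemma}\label{lem:ell}
If $w\in\cM_0$ and $\cE(w)=a_0$, then $Q(w)\ge\ell_0$. Moreover, $\rho_0\le\ell_0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:known}(c), $a(\mu)\le a_0+\mu\,\theta_\mu(w)^{N+2}Q(w)$, and $\theta_\mu(w)\to1$ as $\mu\to0^+$. Since $(a(\mu)-a_0)/\mu$ is the mean of $c_-$ over $(0,\mu)$, both $\ell_0$ and $\rho_0$ are at most $Q(w)$. If $\ell_0<\infty$, apply this to the function $w$ in Proposition \ref{prop:known}(g).
\end{proof}

\section{A second solution and least energy normalized solutions}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}\textnormal{(i)} and \textnormal{(ii)}]
Let $c_*<m^2<\ell_0$; recall that $\ell_0=\infty$ in case (i). Choose $\mu_0$ with $c_-(\mu_0)<m^2$, then $\mu_1>\mu_0$ as in Proposition \ref{prop:known}(d), and a radial $u_1\in\cC(\mu_1)$. After passing to $-f(-s)$ if needed, $u_1>0$. We have $b_m(\mu_0)>b_m(\mu_1)=\cE(u_1)$, and $b_m>a_0$ near zero because $m^2<\ell_0$. Hence
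\[
d_0:=\sup_{0<\mu<\mu_1}b_m(\mu)>\max\{\cE(u_1),a_0\}.
\]

\emph{Step 1: a map which lowers the energy.} Let $\cK=\{u\in\cR:u\ge0,\ Q(u)\le m^2\}$, with the metric $\norm[\infty]{u-v}+|\Psi(u)-\Psi(v)|$. Then $\cE$ and $M_0$ are continuous on $\cK$. For $u\in\cK$ consider the strictly convex problem
\begin{equation}\label{eq:T}
\min\Big\{\Psi(v)-\int f(u)v:\ v\in\D,\ Q(v)\le m^2\Big\}.
\end{equation}
The function $f(u)$ is nonnegative, radial and nonincreasing, so replacing $v$ by the symmetrization of $|v|$ does not increase the functional. By Proposition \ref{prop:known}(e) there is a unique minimizer $\cT u$, and $\cT u\in\cK$.

Suppose that $u_k,u\in\cK$ and $u_k\to u$ uniformly. Then $f(u_k)\to f(u)$ in $L^2$, and $\Psi(\cT u_k)\le\int f(u_k)\cT u_k\le C$. Let $v$ be the uniform limit of a subsequence of $(\cT u_k)$. Comparison with $\cT u$ and lower semicontinuity show that $v$ solves \eqref{eq:T} and that $\Psi(\cT u_k)\to\Psi(v)$. Thus
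\begin{equation}\label{eq:Tcont}
u_k\to u\text{ uniformly}\quad\Longrightarrow\quad\cT u_k\to\cT u\text{ in }\cK .
\end{equation}
Since $F$ is convex,
\[
\cE(\cT u)\le\Psi(\cT u)-\int F(u)-\int f(u)(\cT u-u)\le\cE(u),
\]
and the last inequality is strict unless $\cT u=u$. Clearly $\cT0=0$. Also $\cT u_1=u_1$, by \eqref{eq:VI} and because $\int u_1(v-u_1)\le0$ whenever $Q(v)\le m^2$.

\emph{Step 2: the minimax level.} Let $d$ be the infimum of $\max_{[0,1]}\cE\circ\gamma$ over the continuous paths $\gamma$ in $\cK$ from $0$ to $u_1$; one such path is $t\mapsto tu_1$. For $0<\mu<\mu_1$ the function $M_0+\frac{N+2}N\mu m^2$ is positive at $0$ and negative at $u_1$. So it vanishes at some point $u\ne0$ of any given path. Then $u\in\cM_\nu$ with $\nu=\mu m^2/Q(u)\ge\mu$, and
\[
\cE(u)=I_\nu(u)-\mu m^2\ge a(\nu)-\mu m^2\ge b_m(\mu).
\]
Therefore $d\ge d_0$.

Take paths $\gamma_k$ with $\max\cE\circ\gamma_k\to d$. The paths $\cT^2\circ\gamma_k$ are admissible, so there are points $y_k$ of $\gamma_k$ with $\cE(\cT^2y_k)\ge d$. Since $\Psi(y_k)$ is bounded, we may assume that $y_k\to y$ uniformly. For $u_2=\cT y$, \eqref{eq:Tcont} gives $\cE(u_2)\le d\le\cE(\cT u_2)$. Hence $\cT u_2=u_2$ and $\cE(u_2)=d$.

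\emph{Step 3: the multiplier.} The constraint in \eqref{eq:T} is strictly satisfied by $v=0$. By the Kuhn--Tucker theorem, $u_2$ satisfies \eqref{eq:VI} with some $\mu\ge0$ such that $\mu(Q(u_2)-m^2)=0$. If $\mu>0$, then $u_2$ solves \eqref{eq:P}.

Let $\mu=0$, and put $Z(r)=r^{-n}\int_0^rs^nf(u_2)\,ds$, a bounded function. Use in \eqref{eq:VI} radial functions whose derivative differs from $u_2'$ only on a compact subset of $(0,\infty)$. This shows that $-u_2'(r)$ minimizes $t\mapsto\psi(t)-Z(r)t$ on $[-1,1]$ for a.e.\ $r$, that is, $-u_2'=Z/\sqrt{1+Z^2}$. So $u_2$ is a classical solution of the equation with $\mu=0$, and $\norm[\infty]{\nabla u_2}<1$. This proves (ii).

It remains to exclude $\mu=0$ in case (i). Since $Z\ge cr^{1-N}$ for $r\ge1$, we have $u_2\ge cr^{2-N}$ there, which contradicts $u_2\in L^2$ if $N\le4$. Next, testing \eqref{eq:VI} with $tu_2$ and with $(u_2)_\theta$, for $t$ and $\theta$ near $1$, gives \eqref{eq:nehari} and $M_0(u_2)=0$. Under \eqref{eq:cc} we have $G(s)\ge f(s)s/2$, so that $\Psi(u_2)\ge\frac12\int f(u_2)u_2>\Psi(u_2)$, which is absurd.
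\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}\textnormal{(iii)}]
The range $m^2\ge\rho_0$ is covered by \cite{MZ2}, see Proposition \ref{prop:known}(g). For $m^2<\rho_0$ close to $\rho_0$ let
\[
\cB_m=\{u\in\D\setminus\{0\}:Q(u)\le m^2,\ M_0(u)\le0\},\qquad\beta_m=\inf_{\cB_m}\cE .
\]
This set contains every solution of \eqref{eq:P}. There is a solution $u$ with $Q(u)=\rho_0$ and $\cE(u)=a_0$, and it satisfies $M_0(u)<0$. Using $u_\theta$ with $\theta\uparrow1$, we see that $\cB_m\ne\varnothing$ and $\limsup\beta_m\le a_0$ as $m^2\uparrow\rho_0$.

If $u\in\cB_m$, then one of $u^\pm$ lies in $\cB_m$, and the other has nonnegative energy because $m^2<\widetilde r_e$. After symmetrization we may therefore minimize over $\cB_m\cap\cR$. On $\cB_m$,
\[
\Psi(u)\le\int G(u)\le C\min\{1,\Psi(u)^{2^*/2}\},
\]
so $\Psi$ and $\int G(u)$ are bounded and bounded away from zero, uniformly in $m$. By Proposition \ref{prop:known}(e), $\beta_m$ is attained at some $u_m\in\cR$. We have $Q(u_m)=m^2$, since otherwise a dilation with $\theta>1$ would lower the energy within $\cB_m$. If $M_0(u_m)<0$, then $u_m$ is a local minimum point of $\cE$ on $\cS_m$, because $M_0$ is continuous on $\D$. By Proposition \ref{prop:known}(f) it is a solution, and its energy is the least one.

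Suppose that $M_0(u_m)=0$ along a sequence $m^2\uparrow\rho_0$. Then $\int f(u_m)u_m=N\beta_m$, and a subsequence converges to some $w\ne0$ with
\[
M_0(w)\le0,\qquad Q(w)\le\rho_0,\qquad\int f(w)w\le Na_0 .
\]
Since $\theta_0(w)\le1$, the function $y=w_{\theta_0(w)}\in\cM_0$ satisfies $a_0\le\cE(y)=\frac1N\int f(y)y\le a_0$ and $Q(y)\le\rho_0<\ell_0$. This contradicts Lemma \ref{lem:ell}.
\end{proof}

\section{Nonattainment of the thresholds for \texorpdfstring{$N\ge7$}{N>=7}}\label{sec:dim}

Let $N\ge7$. The examples are perturbations of the semilinear equation with the discontinuous nonlinearity $s\mathbf 1_{\{s>1\}}$, which we study first.

For $\mu\in[0,1)$ there are a unique radius $R=R_\mu$ and a unique positive radial function $W=W_\mu\in\cC^1$, decreasing to zero, such that
\begin{equation}\label{eq:W}
-\Delta W+\mu W=\mathbf 1_{B_R}W,\qquad W(R)=1 .
\end{equation}
Indeed, $W$ is the ground state of the square well $-\Delta-\mathbf 1_{B_R}$. Its energy $-\mu$ decreases strictly from $0$ to $-1$ as $R$ grows from the critical radius $R_0$ to infinity. The function $W_\mu$ is expressed by Bessel functions, and $W_0=(R_0/r)^{N-2}$ for $r\ge R_0$. The radius $R_\mu$ and the norm $\norm[2]{W_\mu}$ are continuous on $[0,1)$ and smooth on $(0,1)$. The linearized operator is
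\[
Lh=-\Delta h+\mu h-\mathbf 1_{B_R}h-|W'(R)|^{-1}h\,\delta_{\partial B_R},
\]
where $\delta_{\partial B_R}$ is the surface measure. It acts on the radial functions in $H^1$ if $\mu>0$, and in $\dot H^1$ if $\mu=0$. Note that $W_0\in L^{2N/(N+2)}$ precisely because $N\ge7$.

\begin{lemma}\label{lem:model}
Let $Lh=-\tau W$ with $\tau\ge0$. If $\tau=0$, then $h=0$. If $\tau>0$, then $\int Wh>0$. Consequently, $\norm[2]{W_\mu}$ is strictly increasing on $[0,1)$.
\end{lemma}
\begin{proof}
In this proof the integrals are radial. Put
\[
S(r)=\int_r^\infty W^2s^n\,ds,\qquad e=R^{-N}S(R),\qquad\beta=R|W'(R)|.
\]
A computation gives $LW=-|W'(R)|^{-1}\delta_{\partial B_R}$ and $L(rW')=2(\mathbf 1_{B_R}-\mu)W$. We use the symmetry of $L$ for the pairs $(W,rW')$, $(h,W)$ and $(h,rW')$, and obtain
\begin{gather}
(1-\mu)S(0)=R^N\big(e+\tfrac12\big),\qquad h(R)=\tau\beta R^{-N}S(0),\label{eq:m1}\\
(1-\mu)\int_0^\infty Whr^n\,dr=\tfrac N4\tau S(0)+\int_R^\infty Whr^n\,dr .\label{eq:m2}
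\end{gather}
If $\tau=0$, then $h(R)=0$ and $h$ solves the equation in \eqref{eq:W}. So $h$ is a multiple of $W$, and $h=0$.

Let $\tau=1$. For $r>R$ we have $r^nW^2(h/W)'=-S$, hence
\begin{equation}\label{eq:m3}
\int_R^\infty Whr^n\,dr=h(R)S(R)-\int_R^\infty\frac{S^2}{r^nW^2}\,dr .
\end{equation}
The boundary terms at infinity vanish along a sequence of radii, by Hardy's inequality and because $Wh$ is integrable.

On $[R,\infty)$ the function $\varrho=-rW'/W$ is nondecreasing and at least $N-2$. This is clear for $\mu=0$. For $\mu>0$ we have $r\varrho'=\varrho^2-(N-2)\varrho-\mu r^2$, so $\varrho'$, once negative, would stay negative, contrary to the exponential decay of $W$; the lower bound then follows from the same equation. Set $t=2\beta-N-2\ge N-6\ge1$. From $\varrho\ge\beta$ we get $S(r)\le r^NW^2/(t+2)$, and then $S(r)\le S(R)(R/r)^{t+2}$. Thus
\[
\int_R^\infty\frac{S^2}{r^nW^2}\,dr\le\frac1{t+2}\int_R^\infty rS\,dr\le\frac{R^{N+2}e}{t(t+2)} .
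\]
With $x=(1-\mu)R^2$, this bound and \eqref{eq:m1}--\eqref{eq:m3} yield
\begin{equation}\label{eq:m4}
\frac{(1-\mu)^2}{R^Ne}\int_0^\infty Whr^n\,dr\ge\Big(e+\frac12\Big)\Big(\frac N{4e}+\beta\Big)-\frac x{t(t+2)} .
\end{equation}
The first term on the right is at least $\frac N4+\frac\beta2+\sqrt{N\beta/2}>8$, since $N\ge7$ and $\beta\ge5$. The number $x$ is the first eigenvalue of $-\Delta$ in the unit ball with the Robin condition $\phi'(1)+\beta\phi(1)=0$. We use the test function $1+\frac{N+4}2(1-r^2)$, and then $N\le t+6$ and $\beta\le t+4$:
\[
x\le\frac{N\big((N+4)^2+(N+2)\beta\big)}{5N+18}\le\frac{(t+6)(2t^2+32t+132)}{5t+48}<8t(t+2).
\]
The last inequality reads $38t^3+420t^2+444t>792$, which holds for $t\ge1$. So the right side of \eqref{eq:m4} is positive.

Finally, for $0<\mu<1$ the function $h=\partial_\mu W_\mu$ solves $Lh=-W$, which gives the last assertion.
\end{proof}

For an integer $k\ge4$ choose a strictly increasing function $V_k$ on $[0,\infty)$, of class $\cC^1$ on $(0,\infty)$, with
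\[
V_k(t)=t^{p-2}/k\quad\text{for }0\le t\le1-1/k,\qquad V_k(t)=1+t/k^2\quad\text{for }t\ge1 .
\]
Put $g_k(t)=tV_k(|t|)$ and $f_k(s)=g_k(ks)/k$. Then $f_k$ is odd and satisfies (F1)--(F4). Let $\Sigma_k(\Lambda)$ be the set of pairs $(\mu,U)$ such that $\mu>0$, $\norm[2]{\nabla U}\le\Lambda$, and $U/k\in\cR$ is a positive critical point of $I_\mu$ for $f=f_k$. Such a function $U$ decays exponentially and satisfies
\begin{equation}\label{eq:Uk}
-U'=\frac Z{\sqrt{1+k^{-2}Z^2}},\qquad Z(r)=r^{-n}\int_0^rs^n\big(g_k(U)-\mu U\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $(\mu_k,U_k)\in\Sigma_k(\Lambda)$ along a sequence $k\to\infty$. Then $(U_k')$ is uniformly bounded and, along a subsequence, $\mu_k\to\mu\in[0,1)$ and $U_k\to W_\mu$ in $\cC^1_{\rm loc}$, in $L^2$ and in $L^{2N/(N+2)}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:known}(b), $U_k\le k$ for large $k$. Hence $V_k(U_k)\le1+1/k$, and $\mu_k\le1+1/k$ by \eqref{eq:nehari}. By \eqref{eq:Uk}, $|U_k'|\le2rU_k(0)/N$, so that $U_k(1)\ge(1-1/N)U_k(0)$. Since $U_k\le C\Lambda r^{-(N-2)/2}$, the sequence $U_k(0)$ is bounded, and $V_k(U_k)\le Ck^{-1}r^{-2}$ for $r\ge r_*$, with $r_*$ independent of $k$.

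Fix $\gamma$ with $(N+2)/2<\gamma<N-2$, and let $D_k=\sup_{r\ge r_*}r^\gamma U_k<\infty$. By \eqref{eq:Uk},
\[
|U_k'|\le Z_k\le Cr^{1-N}+Ck^{-1}D_kr^{-1-\gamma}\qquad(r\ge r_*).
\]
Integration gives $D_k\le C+CD_k/k$. Thus $U_k\le C\min\{1,r^{-\gamma}\}$, and the functions $Z_k$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $\mu_k\to\mu\in[0,1]$ and $U_k\to W$ in the three senses stated.

We have $U_k(0)>1-1/k$. Otherwise \eqref{eq:nehari} and the Sobolev inequality would give $\norm[2]{\nabla U_k}^2\le k^{-1}\norm[2^*]{U_k}^{2^*}\le Ck^{-1}\norm[2]{\nabla U_k}^2$. So we may set $R=\max\{r:W(r)\ge1\}$. For $r>R$ we have $(r^nW')'=\mu r^nW\ge0$, and $W\to0$ at infinity; hence $W'(R)<0$. It follows that $R>0$, that $W>1$ on $[0,R)$, and that $W$ solves \eqref{eq:W}. Since $W'(R)<0$, we must have $\mu<1$.
\end{proof}

\begin{lemma}\label{lem:mono}
Given $\Lambda$, the following holds for all large $k$. If $(\mu,U)$ and $(\nu,\tilde U)$ are distinct elements of $\Sigma_k(\Lambda)$ and $\mu\le\nu$, then $\norm[2]{U}<\norm[2]{\tilde U}$. In particular, $\mu\ne\nu$.
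\end{lemma}
\begin{proof}
Suppose that, along a sequence $k\to\infty$, there are distinct pairs with $\mu_k\le\nu_k$ and $\norm[2]{U_k}\ge\norm[2]{\tilde U_k}$. By Lemmas \ref{lem:conv} and \ref{lem:model}, we may assume that both pairs converge to the same limit $(\mu,W)$. Put
\[
d_k=\nu_k-\mu_k+\norm[2]{\nabla(\tilde U_k-U_k)},\qquad h_k=\frac{\tilde U_k-U_k}{d_k},\qquad\tau_k=\frac{\nu_k-\mu_k}{d_k}.
\]
We may assume that $\tau_k\to\tau\ge0$ and $h_k\rightharpoonup h$ in $\dot H^1$. Subtracting the two equations gives
\begin{equation}\label{eq:hk}
-{\rm div}(\omega_k\nabla h_k)+\mu_kh_k-q_kh_k=-\tau_k\tilde U_k ,
\end{equation}
where $1\le\omega_k\to1$ uniformly, $q_k=\int_0^1g_k'(Y_{k,s})\,ds\ge0$ and $Y_{k,s}=U_k+s(\tilde U_k-U_k)$.

Fix a small $\eps>0$. On $[0,R-\eps]$ we have $q_k\to1$ uniformly, and on $[R+\eps,\infty)$ we have $q_k\le Ck^{-1}r^{-2}$. On the remaining interval $Y_{k,s}'\to W'$ uniformly, and
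\[
\int_{R-\eps}^{R+\eps}g_k'(Y_{k,s})|Y_{k,s}'|\,dr=g_k\big(Y_{k,s}(R-\eps)\big)-g_k\big(Y_{k,s}(R+\eps)\big)\to W(R-\eps)=1+O(\eps).
\]
Let $\varphi_k\rightharpoonup\varphi$ be radial functions in $\dot H^1$. They converge in $L^2_{\rm loc}$ and uniformly near $r=R$, and so does $h_k$. Using Hardy's inequality on $[R+\eps,\infty)$ and letting $\eps\to0$, we get
\[
\int q_kh_k\varphi_k\to\int_{B_R}h\varphi+\frac1{|W'(R)|}\int_{\partial B_R}h\varphi .
\]
Testing \eqref{eq:hk} with $h_k$ shows that $\mu_k\norm[2]{h_k}^2$ is bounded, so $h\in H^1$ if $\mu>0$. Passing to the limit in \eqref{eq:hk} gives $Lh=-\tau W$.

If $\tau=0$, then $h=0$ by Lemma \ref{lem:model}, and the same test gives $\norm[2]{\nabla h_k}\to0$. This contradicts $\tau_k+\norm[2]{\nabla h_k}=1$. If $\tau>0$, then $0\ge\int(U_k+\tilde U_k)h_k\to2\int Wh>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
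(i) Let $f=f_k$. Fix $\phi\in\cC_c^\infty$ with $\int(|\nabla\phi|^2+\frac14\phi^2)<\frac12\int(\phi^2-1)^+$, for instance a function with a wide plateau of height $2$. Since $F(s)\ge\frac12(s^2-k^{-2})^+$, we have $I_{1/2}(\phi/k)<0$ for large $k$. Therefore $\theta_{1/2}(\phi/k)<1$, and
\begin{equation}\label{eq:abound}
a(\tfrac12)\le\Psi(\phi/k)+\tfrac12Q(\phi/k)\le C_0k^{-2},
\end{equation}
with $C_0$ independent of $k$. By Proposition \ref{prop:known}(c), the positive radial $u\in\cC(\mu)$ with $\mu\le\frac12$ satisfy $(\mu,ku)\in\Sigma_k(\Lambda_0)$ for a fixed $\Lambda_0$. By Lemma \ref{lem:conv}, they also satisfy $\norm[2]{ku}\le\Lambda_1$ for a fixed $\Lambda_1$ and all large $k$. Conversely, for large $k$, a positive critical point with $\norm[2]{ku}\le\Lambda_1$ satisfies $u\le1$, and then $\norm[2]{\nabla(ku)}\le2\Lambda_1$ by \eqref{eq:nehari}.

Fix $k$ so large that Lemma \ref{lem:mono} holds with $\Lambda=\max\{\Lambda_0,2\Lambda_1\}$. Then $c_-=c_+=:c$ on $(0,\frac12]$, and $c$ is continuous and strictly increasing there. Put $c_1=\lim_{\mu\to0^+}c(\mu)$ and $c_2=c(\frac12)$. By the same lemma, the positive solutions of mass at most $c_2$ are exactly the positive action ground states with $\mu\le\frac12$, and each mass in $(c_1,c_2]$ is taken by exactly one of them, up to translations. In particular, $c_-(\mu)>c_1=\ell_0$ for every $\mu>0$. The mean $(a(\mu)-a_0)/\mu$ of $c_-$ also exceeds $c_1$, and it tends to $c_1$ as $\mu\to0^+$. This proves (i).

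(ii) Keep this $k$, and put $f(s)=f_k(s)$ for $s\ge0$ and $f(s)=\theta^{-1}f_j(s/\theta)$ for $s<0$, with $j$ and $\theta$ to be chosen. Then (F1)--(F4) hold. Let $a_j$ be the least action level for $f_j$. Action ground states have constant sign, so by scaling
\[
a=\min\{a^+,a^-\},\qquad a^+=a_k,\qquad a^-(\mu)=\theta^Na_j(\theta^2\mu).
\]

There is $\kappa>0$, independent of $j$, such that every $y\in\D\setminus\{0\}$ with $\norm[2]{\nabla y}^2\le\int f_j(y)y$ has $Q(y)\ge\kappa j^{-2}$. Indeed, if $Q(y)<\kappa j^{-2}$ with $\kappa$ small, then $|y|\le1$. Since $V_j(t)\le Ct^{4/N}$ on $[0,j]$, the Gagliardo--Nirenberg inequality gives $\norm[2]{\nabla y}^2\le C\kappa^{2/N}\norm[2]{\nabla y}^2$, which is impossible. By \eqref{eq:nehari} and scaling, every critical point $u$ with $u^-\ne0$ therefore satisfies
\[
Q(u)\ge K:=\kappa\,\theta^{N+2}j^{-2}.
\]
If $K>c_2$, all solutions with $m^2\le c_2$ are positive, and the first assertion follows from the proof of (i).

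For (a), take $j=k$ and $\theta>1$ so large that $K>c_2$. Then $a^->a^+$, all action ground states are positive, and $c_*=\rho_0=c_1$ by (i).

For (b), take $\theta^N=\eps j^2$ with a fixed $\eps<a^+(0^+)/C_0$, and let $j$ be so large that $K>\max\{c_2,4a^+(\frac14)\}$. By \eqref{eq:abound}, $a^-<a^+$ on some interval $(0,\mu_1]$ with $\mu_1<\frac14$. The action ground states are negative there, so $\ell_0\ge K>c_2$ and $c_*\ge c(\mu_1)>c_1$. On the other hand, $a^-(\frac14)\ge K/4>a^+(\frac14)$ by Proposition \ref{prop:known}(d). Hence $c_*\le c(\frac14)<c_2$.
\end{proof}

\section{Uniqueness of positive solutions}\label{sec:unique}

Fix $\mu>0$ and $p\ge2N/(N-1)$. Let $g(s)=|s|^{p-2}s-\mu s$, let $s_0$ be its positive zero, and let $\Gamma(s)=\int_0^sg$. Positive critical points exist and are radial, so we study the initial value problem
\begin{equation}\label{eq:ode}
W'=-\xi,\quad(r^nZ)'=r^ng(W),\quad W(0)=\alpha>0,\quad Z(0)=0,
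\end{equation}
where $\chi=\sqrt{1+Z^2}$ and $\xi=Z/\chi$. Thus $\xi'=Z'/\chi^3$. Solutions are global and depend on $\alpha$ in a $\cC^1$ way. The function $H=\chi-1+\Gamma(W)$ satisfies $H'=-nZ\xi/r\le0$.

Let $\cN$ be the set of $\alpha$ for which $W$ has a zero, and let $R$ be the first zero. Let $\cP$ be the set of $\alpha$ such that, for some $r$, $H(r)<0$ and $W>0$ on $[0,r]$. Let $\cG$ be the set of the remaining $\alpha$, and put $R=\infty$ for them. The sets $\cN$ and $\cP$ are open, and $(0,s_0]\subset\cP$. For $\alpha\in\cP$ the function $W$ has a positive lower bound, locally uniformly in $\alpha$, because $\Gamma(W)\le H$. So these three sets are disjoint, and positive critical points correspond to points of $\cG$.

For $\alpha\in\cN\cup\cG$ we have $H\ge0$ on $[0,R)$. Hence $Z>0$ on $(0,R)$, since at a first zero of $Z$ we would have $W\le s_0$ and $H<0$. Also $Z(R)>0$ if $R<\infty$. For $\alpha\in\cG$, $W$ decreases to a zero of $g$ at which $\Gamma\ge0$, that is, to $0$.

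The functions $v=\partial_\alpha W$ and $\eta=\partial_\alpha Z$ solve
\[
v'=-\eta/\chi^3,\qquad(r^n\eta)'=r^ng'(W)v,\qquad v(0)=1,\quad\eta(0)=0 .
\]
We follow the Wronskian $\Omega=r^n(\xi\eta+Z'v)$. From $Z''+nZ'/r=nZ/r^2-g'(W)\xi$ we obtain
\begin{equation}\label{eq:Om}
\Omega'=nr^{n-2}Zv,\qquad\Big(\frac v\xi\Big)'=-\frac\Omega{r^n\chi^3\xi^2}.
\end{equation}
For $\alpha\in\cG$, the functions $W$ and $Z$ decay exponentially. So both systems above are integrable perturbations of the modified Bessel system, and Levinson's theorem \cite[Chapter 3]{CoL} applies. It gives $W\sim Cr^{-n/2}e^{-\sqrt\mu r}$ with $C>0$, $\xi\sim\sqrt\mu W$ and $Z'\sim-\mu W$, together with the following alternative. Either $v$ and $\eta$ decay exponentially and $\Omega(\infty)=0$, or
\begin{equation}\label{eq:grow}
v\sim br^{-n/2}e^{\sqrt\mu r},\qquad\eta\sim-\sqrt\mu\,v,\qquad\Omega(\infty)=-2\mu Cb\qquad\text{with }b\ne0 .
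\end{equation}

\begin{lemma}\label{lem:key}
Let $\alpha\in\cN\cup\cG$ and $\Omega\ge0$ on $(0,R)$. Then $\Omega>0$ on $(0,R]$, where $\Omega(R)$ denotes the limit if $R=\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:Om}, $v/\xi$ is nonincreasing. So $v$ has at most one zero in $(0,R)$, and $\Omega$ is either increasing, or first increasing and then decreasing. It suffices to exclude $\Omega(R)=0$. Assume that $\Omega(R)=0$. Then $v$ changes sign at exactly one point $r_0$, and $\Omega>0$ on $(0,R)$. If $R<\infty$, then $v(R)<0$ and $Z'(R)<0$, so $\eta(R)<0$. If $R=\infty$, then $v$ and $\eta$ decay exponentially.

\emph{Step 1: the sign of $\eta$.} Each of $v$ and $g'(W)$ changes sign once, from positive to negative. So $r^n\eta$ increases from $0$, then decreases, and then increases to a nonpositive value. Thus $\eta>0$ on $(0,r_1)$ and $\eta<0$ on $(r_1,R)$ for some $r_1$. Since $\Omega(r_0)>0$, we have $\eta(r_0)>0$, that is, $r_0<r_1$.

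\emph{Step 2: $W(r_0)>s_0$.} We have
\[
\Big(r^n\eta+g(W)\frac{r^nv}\xi\Big)'=g(W)\Big(\frac{r^nv}\xi\Big)',
\]
and $r^nv/\xi$ is decreasing on $(r_0,R)$. If $W(r_0)\le s_0$, then the function differentiated on the left increases on $(r_0,R)$. But it is positive at $r_0$ and has a nonpositive limit at $R$.

\emph{Step 3: integral identities.} Let
\begin{gather*}
A_p(r)=\int_0^rs^nvW^{p-1}\,ds,\qquad A_2(r)=\mu\int_0^rs^nvW\,ds,\\
B(r)=\int_0^rs^n\eta\xi\,ds,\qquad J(r)=\int_0^rs^n\frac{\eta\xi}{\chi^2}\,ds,
\end{gather*}
and put $A=A_p-A_2$ and $A^*=(p-1)A_p-A_2$. Thus $A'=r^nvg(W)$ and $(A^*)'=r^nvWg'(W)$. Differentiation shows that
\begin{equation}\label{eq:ids}
r^nZv=A-J,\qquad r\Omega=A+B,\qquad r^nW\eta=A^*-B .
\end{equation}
At $r=R$ these identities give
\begin{equation}\label{eq:end}
J(R)\ge A(R),\qquad A(R)+B(R)=0,\qquad pA_p(R)=2A_2(R).
\end{equation}
Let $\lambda=W(r_0)^{p-2}/\mu$, so that $\lambda>1$ by Step 2. The function $A_p-\lambda A_2$ increases from $0$. Its value at $R$ is $(2/p-\lambda)A_2(R)$, hence $A_2(R)<0$. With $q=p/(p-2)$, it follows that
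\[
A(R)=-(1-2/p)A_2(R)>0,\qquad A_p(R)=-(q-1)A(R).
\]
If $A_2(r)\ge0$, then $A(r)\ge A_p(r)-\lambda A_2(r)\ge0$. If $A_2(r)<0$, then $r>r_0$ and $A(r)\ge A_p(r)\ge A_p(R)$. Therefore
\begin{equation}\label{eq:Alow}
A\ge-(q-1)A(R)\qquad\text{on }(0,R).
\end{equation}
By Step 1, $J$ increases on $(0,r_1)$ and then decreases to $J(R)>0$. In particular, $J>0$.

\emph{Step 4: $J/\xi^q$ is nondecreasing.} The derivative of $J/\xi^q$ has the sign of
\[
\Theta:=r^n\eta Z\xi-qZ'J=Z\Omega-Z'\big(A+(q-1)J\big),
\]
where the second form follows from \eqref{eq:ids}. On $[r_1,R)$ we have $\eta\le0$, $v<0$ and $\Omega>0$, hence $Z'<0$. Moreover, $J\ge J(R)\ge A(R)$ there, and \eqref{eq:Alow} gives $\Theta>0$. On $(0,r_1)$, the first form shows that $\Theta>0$ wherever $Z'\le0$. Since $Z'>0$ forces $g(W)>0$, it remains to consider the interval $I=\{0<r<r_1:W(r)>s_0\}$. On $I$ put
\[
\tau=\frac{rZ'}Z,\qquad\sigma=\frac{r\xi g'(W)}{g(W)}>0,\qquad\epsilon=\sigma+\tau-1,\qquad Y=r^N\xi\eta>0 .
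\]
Then $r\Theta=Z(Y-q\tau J)$. Using $n+\tau=rg(W)/Z$ and $g''>0$, we find
\begin{equation}\label{eq:ts}
r\tau'=-(n+\tau)\epsilon,\qquad\frac{r\sigma'}\sigma=1+\frac\tau{\chi^2}+\sigma-\frac{r\xi g''(W)}{g'(W)}\le1+\frac\tau{\chi^2}+\sigma .
\end{equation}

The function $\gamma(r)=Wg'(W)/g(W)=p-1+(p-2)/(W^{p-2}/\mu-1)$ increases on $I$, and $(\gamma A-A^*)'=\gamma'A$. Also $A>0$ near $0$, and $A^*>r^nW\eta>0$ on $I$ by \eqref{eq:ids}. So $\gamma A\ge A^*>0$ up to a first zero of $A$. Hence no such zero exists, and $\gamma A>r^nW\eta$ on $I$. Multiplying by $r\xi/W$ gives $\sigma A\ge Y$. On the other hand, the first two identities in \eqref{eq:ids}, and $B\ge J$ on $I$, give
\begin{equation}\label{eq:Y}
Y=(1-\tau)A+\tau J+B\ge(1-\tau)A+(1+\tau)J .
\end{equation}
Consequently,
\begin{equation}\label{eq:epsA}
\epsilon A\ge(1+\tau)J\qquad\text{on }I .
\end{equation}
Wherever $\tau\ge0$ we thus have $\epsilon>0$, and $\tau'<0$ by \eqref{eq:ts}. As $\tau(0^+)=1$, the set $\{r\in I:\tau>0\}$ is an interval $(0,r_2)$, on which $\tau<1$.

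On this interval $\vartheta:=\epsilon/\sigma=1-(1-\tau)/\sigma$ lies in $(0,1)$, and by \eqref{eq:ts}
\[
r\vartheta'\le-(n+\tau)\vartheta+(1-\vartheta)(1+\tau+\sigma)=2-(N+2\tau)\vartheta\le2-N\vartheta .
\]
So $r^N(\vartheta-2/N)$ is nonincreasing and vanishes at $0$, which gives $\vartheta\le2/N$. Inserting \eqref{eq:epsA} into \eqref{eq:Y}, we conclude that on $(0,r_2)$
\[
Y\ge\frac{(1+\tau)J}\vartheta\ge N\tau J\ge q\tau J ,
\]
because $p\ge2N/(N-1)$ means $q\le N$. Thus $\Theta\ge0$ on $(0,R)$.

\emph{Step 5: conclusion.} Let $y=J/\xi^q$ and $\Phi(t)=\int_0^ts^q\big(\frac{s^2}{1-s^2}\big)'\,ds$. Then $0\le y\,\Phi(\xi)\le Z^2J$. Since $B'=\chi^2J'$,
\[
\big(B-\chi^2J+y\,\Phi(\xi)\big)'=y'\,\Phi(\xi)\ge0 .
\]
The function in brackets vanishes at $0$, so $B\ge\chi^2J-Z^2J=J$ on $(0,R)$. Hence $A(R)+B(R)\ge2A(R)>0$, contrary to \eqref{eq:end}.
\end{proof}

Let $\cA$ be the set of $\alpha\in\cN\cup\cG$ with $\Omega\ge0$ on $(0,R)$. It is closed. By Lemma \ref{lem:key}, $\cA\cap\cN$ is open; note that $\Omega>0$ near $r=0$ locally uniformly in $\alpha$, by \eqref{eq:Om}.

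\begin{lemma}\label{lem:side}
If $\alpha\in\cA\cap\cG$, then $(\alpha-\eps,\alpha)\subset\cP$ and $(\alpha,\alpha+\eps)\subset\cA\cap\cN$ for some $\eps>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:key}, \eqref{eq:grow} holds with $b<0$. Choose $r_*$ such that $v(r_*)<0<\eta(r_*)$ and $g'<0$ on $[0,W(r_*)]$. These properties, and the positivity of $W$, $Z$ and $\Omega$ on $(0,r_*]$, persist for initial values $\beta$ near $\alpha$.

If $\beta>\alpha$, then $W_\beta<W_\alpha$ and $Z_\beta>Z_\alpha$ at $r_*$. As long as $W_\beta\ge0$, \eqref{eq:ode} shows that $r^n(Z_\beta-Z_\alpha)$ and $W_\alpha-W_\beta$ increase. Since $W_\alpha\to0$, we get $\beta\in\cN$. In the same way, the inequalities $v<0<\eta$ for $\beta$ persist up to the first zero of $W_\beta$. On that interval $Z_\beta'<0$, so $\Omega>0$ and $\beta\in\cA$.

If $\beta<\alpha$ belonged to $\cN\cup\cG$, then $W_\beta$ would decrease to $0$. But the same comparison shows that $W_\beta-W_\alpha$ is positive and increasing for $r\ge r_*$. Hence $\beta\in\cP$.
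\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The closed nonempty set $\cN\cup\cG$ has a least element $\alpha_0>s_0$, and $\alpha_0\in\cG$ because $\cN$ is open. For $\beta\in[s_0,\alpha_0)\subset\cP$, the function $W_{\alpha_0}-W_\beta$ has only simple zeros. It is positive at $0$ and negative for large $r$, locally uniformly in $\beta$. So the number of its zeros does not depend on $\beta$. This number is one for $\beta=s_0$, where $W_\beta\equiv s_0$. Letting $\beta\uparrow\alpha_0$, we see that $v$ changes sign at most once for $\alpha=\alpha_0$.

If $\Omega(r_*)<0$ for some $r_*$, then $v<0$ and $\Omega\le\Omega(r_*)$ on $[r_*,\infty)$. By \eqref{eq:Om}, $v/\xi\to+\infty$, a contradiction. Therefore $\alpha_0\in\cA$.

By Lemma \ref{lem:side}, there is a largest $\alpha_1\in(\alpha_0,\infty]$ with $(\alpha_0,\alpha_1)\subset\cA\cap\cN$. If $\alpha_1<\infty$, then $\alpha_1\in\cA$. It cannot lie in $\cN$, by maximality, nor in $\cG$, by Lemma \ref{lem:side}. So $\alpha_1=\infty$ and $\cG=\{\alpha_0\}$. Finally, a radial solution of the linearized equation is a multiple of $v$, which is unbounded by Lemma \ref{lem:key} and \eqref{eq:grow}.
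\end{proof}

\section{Normalized solutions for pure powers}\label{sec:power}

\begin{proof}[Proof of Theorem \ref{thm:power}]
(i) By Theorem \ref{thm:unique}, every critical point of constant sign is an action ground state, and $c_-=c_+=:c$. By Proposition \ref{prop:known}(d), $c$ is continuous and $b_m'=c-m^2$. If $c_*<m^2<\ell_0$, then $c>m^2$ near $0$ and near $\infty$, while $c<m^2$ at some point. So $c$ takes the value $m^2$ at least twice.

(ii) For $z\in\D\setminus\{0\}$ let $t(z)=p\Psi(z)/\norm[p]{z}^p$. Then $\cE(z_\theta)=0$ for $\theta^p=t(z)$, so that
\[
Q(z)\ge t(z)^{-(N+2)/p}\,\widetilde r_e .
\]
Let $u$ be a sign-changing solution. By \eqref{eq:nehari}, $t(u^\pm)<p/2$. Since $M_0(u^+)+M_0(u^-)=M_0(u)<0$, one of the numbers $t(u^\pm)$ is less than $1+p/N$. Adding the two bounds gives $Q(u)>\kappa_p\widetilde r_e$.

(iii) Let $c_*\le m^2<\rho_0$. By Lemma \ref{lem:ell}, $m^2<\ell_0$, so the set $\{\mu:c(\mu)=m^2\}$ is nonempty and compact. Hence the energy attains its minimum among the solutions of constant sign. If $\kappa_p\ge1$, there are no other solutions, by (ii).

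Let $p=2^*$. Then $p/2=1+p/N$, and
\[
\kappa_p=2\Big(1+\frac pN\Big)^{-\frac{N+2}p}\ge2\Big(1+\frac2N\Big)^{-\frac{N+2}2}>\frac12 .
\]
Let $u_k$ be solutions, with frequencies $\mu_k$, whose energies tend to the infimum $E$ over all solutions. By Proposition \ref{prop:known}(b) and \eqref{eq:nehari}, the sequences $(\mu_k)$, $\norm[\infty]{u_k}$ and $\norm[H^1]{u_k}$ are bounded. By Proposition \ref{prop:known}(c), $\norm[p]{u_k}^p\ge Na_0$.

As in \cite[Proposition 5.3]{MZ2}, \eqref{eq:nehari} and $M_{\mu_k}(u_k)=0$ give
\[
\frac14\norm[4]{\nabla u_k}^4\le\int\frac{|\nabla u_k|^2}{\sqrt{1-|\nabla u_k|^2}}-2\Psi(u_k)=\frac4N\mu_km^2 .
\]
Together with $\norm[p]{u_k}\le C\norm[4]{\nabla u_k}^{4/(N+4)}\norm[2]{u_k}^{N/(N+4)}$, this bounds $\mu_k$ away from zero. We may assume that $\mu_k\to\mu>0$. Then $b_m(\mu)\le E$, because $\cE(u_k)\ge b_m(\mu_k)$.

Since $\norm[\infty]{u_k}$ is bounded away from zero, we may assume after translations that $u_k\to w\ne0$ locally uniformly. By Lemma \ref{lem:limit}, $w$ is a critical point of $I_\mu$. If $Q(w)=m^2$, then $u_k\to w$ in $L^2$ and in $L^p$. Hence $\cE(w)\le E$, and $w$ is a least energy normalized solution.

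Suppose that $Q(w)<m^2$. Then $u_k$ does not converge to $w$ uniformly. Otherwise $u_k\to w$ in $L^p$, and $M_{\mu_k}(u_k)=0=M_\mu(w)$ together with the lower semicontinuity of $\Psi$ would give $Q(w)\ge m^2$. So, along a subsequence, there are $|y_k|\to\infty$ such that $u_k(\cdot+y_k)$ converges locally uniformly to a critical point $\tilde w\ne0$ of $I_\mu$, and
\[
Q(w)+Q(\tilde w)\le m^2<\widetilde r_e<2\kappa_p\widetilde r_e .
\]
By (ii), one of $w$ and $\tilde w$ has constant sign, and so $c(\mu)<m^2$ by (i). Proposition \ref{prop:known}(d) now provides a solution of \eqref{eq:P} with energy less than $b_m(\mu)\le E$, a contradiction.
\end{proof}

\appendix
\section{Local limits of critical points}\label{app}

\begin{lemma}\label{lem:limit}
Let $u_k$ be critical points of $I_{\mu_k}$ which are bounded in $H^1(\RN)$. If $\mu_k\to\mu$ and $u_k\to w$ locally uniformly, then $w$ is a critical point of $I_\mu$.
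\end{lemma}
\begin{proof}
Clearly $w\in\D$. Let $v\in\D$, and let $\eps>0$ be such that $\{|v-w|=\eps\}$ is a null set. Choose an open ball $B$ outside which $|v-w|<\eps/2$, and put $\zeta(t)={\rm sgn}(t)(|t|-\eps)^+$. For large $k$ the function $v_k=u_k+\mathbf 1_B\,\zeta(v-u_k)$ lies in $\D$. Its gradient equals $\nabla v$ on $E_k=B\cap\{|v-u_k|>\eps\}$ and $\nabla u_k$ elsewhere. By \eqref{eq:VI},
\[
\int_{E_k}\big(\psi(\nabla v)-\psi(\nabla u_k)\big)\ge\int_B\big(f(u_k)-\mu_ku_k\big)\zeta(v-u_k).
\]
The indicator functions of $E_k$ converge in $L^1$ to that of $\{|v-w|>\eps\}$, and $\psi$ is convex with $0\le\psi\le1$. Weak lower semicontinuity gives
\[
\int_{\{|v-w|>\eps\}}\big(\psi(\nabla v)-\psi(\nabla w)\big)\ge\int\big(f(w)-\mu w\big)\zeta(v-w).
\]
Let $\eps\to0$. Since $\nabla v=\nabla w$ a.e.\ on $\{v=w\}$, we obtain \eqref{eq:VI} for $w$.
\end{proof}

\begin{thebibliography}{99}
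\bibitem{BMP} L. Baldelli, J. Mederski, A. Pomponio, \emph{Normalized solutions to Born--Infeld and quasilinear problems}, preprint.
\bibitem{BaS} R. Bartnik, L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.
\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2512.19566.
\bibitem{BI} M. Born, L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. London Ser. A 144 (1934), 425--451.
\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born--Infeld type equations}, preprint.
\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{Uniqueness of the ground state solutions of $\Delta u+f(u)=0$ in $\R^n$, $n\ge3$}, Comm. Partial Differential Equations 16 (1991), 1549--1572.
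\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, \emph{A Lagrangian approach for prescribed mass solutions of cubic-quintic Schr\"odinger equations and $L^2$-supercritical problems}, arXiv:2602.19751.
\bibitem{CoL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem{JL} L. Jeanjean, S.-S. Lu, \emph{Normalized solutions with positive energies for a coercive problem and application to the cubic-quintic nonlinear Schr\"odinger equation}, Math. Models Methods Appl. Sci. 32 (2022), 1557--1588.
\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LRN} M. Lewin, S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, arXiv:2006.02809.
\bibitem{Li} C. Li, \emph{Monotonicity and symmetry of solutions of fully nonlinear elliptic equations on unbounded domains}, Comm. Partial Differential Equations 16 (1991), 585--615.
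\bibitem{Luo} H. Luo, \emph{Uniqueness and nondegeneracy of ground states for the pure-power Born--Infeld equation}, arXiv:2611.13735.
\bibitem{MZ1} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2611.18361.
\bibitem{MZ2} J. Mederski, X. Zeng, \emph{Normalized ground states for the nonlinear Born--Infeld problem with Sobolev-critical and supercritical growth}, arXiv:2611.33502.
\bibitem{PeS} L. A. Peletier, J. Serrin, \emph{Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. 81 (1983), 181--197.
\bibitem{PS} P. Pucci, J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic operators}, Indiana Univ. Math. J. 47 (1998), 501--528.
\bibitem{SZ} J. Serrin, H. Zou, \emph{Symmetry of ground states of quasilinear elliptic equations}, Arch. Ration. Mech. Anal. 148 (1999), 265--290.
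\bibitem{S} A. Szulkin, \emph{Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 77--109.
\bibitem{YR} A. L. Yuille, A. Rangarajan, \emph{The concave-convex procedure}, Neural Comput. 15 (2003), 915--936.
\end{thebibliography}
\end{document}
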